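\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\op}[1]{\lVert#1\rVert_{\rm op}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bare}{\Sigma^{\rm bare}}

\title{Convergence of the skeleton expansion for lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the skeleton series for the self-energy and for the
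Luttinger--Ward functional of lattice fermions converge, uniformly in the
volume, at every Green function with a Lehmann representation, provided that
the interaction is at most a universal constant times the temperature. The exact
Green function is then the only such solution of the self-consistent Dyson
equation, and the self-consistent approximations of finite order tend to it
geometrically. Nothing is assumed about the hopping or the dimension. For
insulators the temperature may be replaced by the gap. The Hubbard atom
shows that the threshold is optimal up to the value of the constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the theory of interacting electrons rests on a rearrangement of
perturbation theory due to Luttinger and Ward \cite{LW}. One keeps only the
skeleton diagrams, i.e.\ those without self-energy insertions, and evaluates
them on the full Green function $G$ in place of the free one, $C$. This gives
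two formal series, the self-energy $\Sigma(G)=\sum_n\Sigma_n(G)$ and its
potential $\Phi(G)=\sum_n\Phi_n(G)$, the Luttinger--Ward functional. They depend
on the interaction but not on $C$. The Green function should then be found from
the Dyson equation, which with our signs reads
\begin{equation}
\label{dyson}
G=C-C\,\Sigma(G)\,G.
\end{equation}
Truncations of \eqref{dyson} give the Hartree--Fock theory and the higher
conserving approximations \cite{Baym}. Bold diagrammatic Monte Carlo \cite{PS}
sends the order of truncation to infinity, and dynamical mean-field theory
\cite{GKKR} is commonly derived from $\Phi$.

This raises three questions. Do the series converge? Is the solution of
\eqref{dyson} the true Green function? Do the solutions of the truncated
equations approach it? The second question does not reduce to the first.
Kozik, Ferrero and Georges \cite{KFG} found numerically that, for Hubbard-like
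models, the skeleton series gives the right answer at weak coupling and
converges to a wrong one at strong coupling. Van Houcke, Kozik, Rossi, Deng and
Werner \cite{VH} observed the same for the truncated equations. Both phenomena
can be seen explicitly in a model with neither space nor time \cite{RW,VH}, but
already for a single Hubbard atom the evidence in these papers is numerical. The
criterion for correctness in \cite{RWPS} assumes that a modified series
converges, and the non-perturbative construction of $\Phi$ in \cite{Potthoff}
assumes that $G$ locally determines $C$.

The rigorous results known to us concern neighboring problems. For commuting
fields, $\Phi$ can be defined by a Legendre transform, see
Cooper, Feldman and Rosen \cite{CFR} and Lin and Lindsey \cite{LL1,LL2}; in the
latter work the skeleton series is shown to be asymptotic. For fermions, the
{\em bare\/} series converges by determinant bounds \cite{Les,PeS,Chen}. Those
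proofs need the product of the coupling and an $L^1$-norm of $C$ to be small. In a
metal this norm grows like a power of the inverse temperature that depends on
the dimension, and on the class of all physical Green functions it has no bound
independent of the volume. We are not aware of an earlier convergence theorem
for the skeleton series of lattice fermions.

In this paper we answer all three questions affirmatively under the single
assumption $v\le cT$, where $v$ is the strength of the interaction, $T$ the
temperature and $c$ a universal constant. For the Hubbard model on any graph,
$v=|U|$. The main results are Theorem~\ref{bound}, which estimates the sum of
all skeleton diagrams of a given order, and Theorem~\ref{main}, which identifies
the solution of \eqref{dyson}, proves the Luttinger--Ward formula for the free
energy and controls the truncations. If the free Hamiltonian has a gap, the
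results hold uniformly down to zero temperature. In
Proposition~\ref{atom} we show that geometric convergence to the true
self-energy fails for the Hubbard atom at $U=2\pi T/\sqrt3$, so the linear
dependence on $T$ cannot be improved.

To pass from bare to skeleton diagrams one has to invert the map $C\mapsto G$,
and hence to control it on a whole ball of complex covariances, which have no
positivity and no summable decay. We write the exponential of the interaction
as a product of nilpotent factors, by a dyadic form of Bony's paraproduct
decomposition \cite{Bony}, and remove the factors one at a time. Each step
preserves a bound on the gradient of the logarithm of the partition function,
with no loss in the constant, see Lemma~\ref{elimination}. Removing variables
while keeping a function free of zeros is an idea of Asano \cite{Asano} and of
Lieb and Sokal \cite{LS}; see \cite{RMZT} for a recent use with fermions, and
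\cite{Barvinok} for zero-freeness derived from Lipschitz bounds.

\medskip
\noindent{\bf Disclaimer.}
Our value $c=10^{-11}$ has not been optimized and is far below the couplings used
in computations. We say nothing about metals at temperatures below $v/c$, or
about the unscreened Coulomb interaction.

\medskip
\noindent{\bf Conventions.}
Throughout, $I$ is a finite set of even cardinality, $\beta=1/T$, and
$X=I\times[0,\beta)$ carries the product of counting and Lebesgue measure. A
function $f$ on $X$ has components $f_i$, $i\in I$. The pairing
$(f,g)=\int_Xfg$ is bilinear, and antisymmetry of operators refers to it.
Kernels on $X\times X$ are Borel and defined at every point. The operator norm
on $L^2(X)$ is $\op{\cdot}$, and $\sgn0=0$. We measure time in a unit for which
$\beta$ is an {\em integer\/}; the unit will be chosen in
Section~\ref{sec:LW}.

\section{Covariances}

Let $\cD_j$, $j\ge0$, be the partition of $[0,\beta)$ into half-open intervals
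of length $2^{-j}$. Let $E_j$ average a function on $X$ over these intervals, and
put $E_{-1}=0$ and $D_j=E_j-E_{j-1}$. We fix $s=2/5$ and define two mutually dual
norms by
\[
\|f\|_\pm^2=\sum_{j\ge0}4^{\pm js}\|D_jf\|_2^2 .
\]
For a bounded operator $K$ on $L^2(X)$, let $[K]$ be the best constant in
$|(f,Kg)|\le[K]\,\|f\|_+\|g\|_+$. Clearly $[K]\le\op K$.

\begin{definition}
The {\em norm\/} $\|B\|$ of a kernel $B$ is the least number such that, for all
$x,y\in X$ and $f,g\in L^2(X)$,
\begin{itemize}
\item[(i)] $|B(x,y)|\le\|B\|$,
\item[(ii)] $\|B(x,\cdot)\|_+\le\|B\|$ and $\|B(\cdot,x)\|_+\le\|B\|$, and
\item[(iii)] $|(f,Bg)|\le\|B\|\,\|f\|_-\|g\|_-$.
\end{itemize}
Write $B^N=E_NBE_N$, and call $B$ a {\em step kernel of level $N$\/} if $B=B^N$.
A {\em covariance\/} is a complex antisymmetric kernel $C$ of finite norm such that
$C^N\to C$ at every point.
\end{definition}

Covariances form a Banach space. We have $\op B\le\|B\|$ and $\|B^N\|\le\|B\|$,
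and the norm is lower semicontinuous under bounded pointwise convergence. We
regard $BKB'$ as the kernel $(x,y)\mapsto\big(B(x,\cdot),KB'(\cdot,y)\big)$.

\begin{lemma}
\label{algebra}
One has $\|BKB'\|\le\|B\|\,[K]\,\|B'\|$. If $C$ is a covariance and $K$ a bounded
antisymmetric operator with $\|C\|\,[K]\le1/2$, then
\[
C_K:=C-CKC+CKCKC-\cdots
\]
is a covariance, and it is the only kernel $G$ of finite norm with $G=C-CKG$.
For two such operators $K,K'$,
\begin{equation}
\label{resolvent}
\|C_K\|\le2\|C\|,\qquad \|C_K-C_{K'}\|\le4\|C\|^2[K-K'].
\end{equation}
\end{lemma}

\begin{proof}
By duality, $\|Kg\|_-\le[K]\|g\|_+$ and $\|Bg\|_+\le\|B\|\|g\|_-$, and the same
holds for the transposes. This gives (i)--(iii) for $BKB'$. The convergence of the
series, the uniqueness and \eqref{resolvent} follow, since
$C_K-C_{K'}=-C_K(K-K')C_{K'}$.

It remains to see that the averages of $C_K$ converge. We have $C_K=C-CAC$ with
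the bounded operator $A=K-KC_KK$. Let $r_x^N$ be the average of the rows
$C(x',\cdot)$ over the interval of level $N$ containing $x$, so that
$(CAC)^N(x,y)=-(r_x^N,Ar_y^N)$. Since $\|r^N_x\|_+\le\|C\|$, the difference
between $r_x^N$ and $E_Nr_x^N=C^N(x,\cdot)$ tends to zero in $L^2$. Hence
$r_x^N\to C(x,\cdot)$ in $L^2$, as required.
\end{proof}

For real $\varepsilon$, the inverse of $\partial_\tau+\varepsilon$ on antiperiodic
functions is the convolution with
\[
g_\varepsilon(\tau)=-g_\varepsilon(\tau-\beta)
=\frac{e^{-\tau\varepsilon}}{1+e^{-\beta\varepsilon}},\qquad 0<\tau<\beta .
\]
We let $g_\varepsilon(0)$ be the mean of the two one-sided limits.

\begin{definition}
An antisymmetric kernel is {\em causal\/} if it has a Lehmann representation
\[
G(i,\tau;k,\tau')=\int_{\mathbb R}g_\varepsilon(\tau-\tau')\,\mu_{ik}(d\varepsilon),
\]
where $\mu$ is a measure with values in positive semidefinite $I\times I$
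matrices and $\mu(\mathbb R)=1$. It {\em has gap\/} $\Delta\ge0$ if $\mu$ vanishes
on $(-\Delta,\Delta)$. For $\Delta=0$ this is no condition.
\end{definition}

\begin{example}
\label{gibbs}
Let $\gamma_i$, for $i$ in a finite set containing $I$, be self-adjoint
(Majorana) operators on a Fock space, with
$\gamma_i\gamma_k+\gamma_k\gamma_i=\delta_{ik}$, and let $H$ be a self-adjoint even
polynomial in them. The {\em Green function\/} of $H$ is
\[
G(i,\tau;k,\tau')=\langle\mathsf T\,\gamma_i(\tau)\gamma_k(\tau')\rangle,
\qquad i,k\in I,
\]
where $\gamma_i(\tau)=e^{\tau H}\gamma_ie^{-\tau H}$, $\mathsf T$ is fermionic
time ordering, the brackets denote the Gibbs state, and at equal times we take
the mean of the two limits. It is causal. Indeed, if $H$ has eigenvalues $e_m$
with Gibbs weights $p_m$, one takes
\[
\mu_{ik}=\sum_{m,n}(p_m+p_n)\langle m|\gamma_i|n\rangle\langle n|\gamma_k|m\rangle\,
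\delta_{e_n-e_m}.
\]
For $H_0=\frac12\sum h_{ik}\gamma_i\gamma_k$, with $h$ Hermitian and
antisymmetric, the Green function is the $I\times I$ block of
$(\partial_\tau+h)^{-1}$. It has gap $\Delta$ if $h$ has no eigenvalue in
$(-\Delta,\Delta)$.
\end{example}

A causal kernel is the sum of $\frac12\delta_{ik}\sgn(\tau-\tau')$ and a
continuous kernel, so its averages converge at every point. Its norm is
controlled without any information about spatial decay.

\begin{proposition}
\label{causal}
Let $G$ be causal. If $\beta=1$, or if $G$ has gap $1$, then $\|G\|\le8$.
\end{proposition}

\begin{proof}
By Naimark's theorem, $\mu$ is the compression of a projection-valued measure.
It therefore suffices to prove (i)--(iii) for the scalar kernel
$g_\varepsilon(\tau-\tau')$, assuming that $\beta=1$ or $|\varepsilon|\ge1$.
Property (i) is clear, as $|g_\varepsilon|\le1$.

A row or column $f$ satisfies
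$\|f\|_2^2\le\|f\|_1\le\min(\beta/2,1/|\varepsilon|)\le1$ and has total variation
at most $2$. Thus $\|D_jf\|_2^2\le\|f-E_{j-1}f\|_2^2\le4\cdot2^{1-j}$ for $j\ge1$,
and $\|f\|_+^2\le1+8\sum_{j\ge1}2^{-j/5}<64$. This is (ii).

In the orthonormal basis of antiperiodic exponentials, the kernel acts by the
multiplier $(i\omega+\varepsilon)^{-1}$, whose modulus is at most
$m(\omega)=1/\max(1,|\omega|)$. If $f=D_jf$, then
\[
\sum_\omega m(\omega)|\hat f(\omega)|^2\le2^{-j}\|f\|_2^2 .
\]
For $j=0$ this is trivial. For $j\ge1$ the primitive $F$ of $f$ vanishes at $0$
and $\beta$ and satisfies $\|F\|_2\le2^{-j}\|f\|_2$, and the sum is at most
$\sum|\hat f||\hat F|$. For arbitrary $f$ we obtain
\[
\sum_\omega m(\omega)|\hat f(\omega)|^2
\le\Big(\sum_j2^{-j/2}\|D_jf\|_2\Big)^2\le\sum_{j\ge0}2^{-j/5}\,\|f\|_-^2
\le8\|f\|_-^2 ,
\]
and (iii) follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Gaussian functionals and skeleton diagrams}

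This section fixes the notation for the classical material that we need.

\begin{definition}
An {\em interaction\/} is a family of complex numbers $\lambda_\bi$ indexed by
the subsets $\bi=\{i_1<i_2<i_3<i_4\}$ of $I$, for a fixed order on $I$. Its {\em
strength\/} and its {\em total weight\/} are
\[
v=\max_{i\in I}\Big(\sum_{\bi\ni i}|\lambda_\bi|^{1/2}\Big)^2,\qquad
w=\sum_\bi|\lambda_\bi| .
\]
It defines the operator
$\widehat V=\sum\lambda_\bi\gamma_{i_1}\gamma_{i_2}\gamma_{i_3}\gamma_{i_4}$,
self-adjoint if the $\lambda_\bi$ are real, and the expression
\[
V=\sum_\bi\lambda_\bi\int_0^\beta
\psi_{i_1}(\tau)\psi_{i_2}(\tau)\psi_{i_3}(\tau)\psi_{i_4}(\tau)\,d\tau
\]
in anticommuting variables $\psi(x)=\psi_i(\tau)$, $x=(i,\tau)\in X$.
\end{definition}

Notice that $\sum_{\bi\ni i}|\lambda_\bi|\le v$ for every $i$, and that $w\le|I|v/4$.
For a bounded two-body interaction of finite range, or with exponential decay
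on $\mathbb Z^d$, the strength is bounded independently of the volume.

\begin{example}
\label{hubbard}
A site of the Hubbard model carries four Majorana operators, with
$n_\uparrow-\frac12=i\gamma_1\gamma_2$ and $n_\downarrow-\frac12=i\gamma_3\gamma_4$.
Hence $U(n_\uparrow-\frac12)(n_\downarrow-\frac12)=-U\gamma_1\gamma_2\gamma_3\gamma_4$,
and $v=|U|$ on every graph. The hopping, the chemical potential and any external
fields belong to $H_0$.
\end{example}

The {\em Gaussian functional\/} $\omega_C$ is the exponential of $C$ for the
convolution product of functionals on the exterior algebra. Explicitly, it
vanishes in odd degrees, $\omega_C(1)=1$, and
\[
\omega_C\big(\psi(x_1)\cdots\psi(x_{2k})\big)=\Pf\big(C(x_a,x_b)\big)_{a,b}.
\]
Applying this under the time integrals, we get the formal power series
\[
Z_u(C)=\omega_C(e^{-uV}),\qquad
G_u(C)(x,y)=Z_u(C)^{-1}\,\omega_C\big(\psi(x)\psi(y)e^{-uV}\big).
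\]
If $C$ is the Green function of $H_0$, then by Duhamel's formula and Wick's
theorem these are the Taylor series of
$\tr e^{-\beta(H_0+u\widehat V)}/\tr e^{-\beta H_0}$ and of the Green function of
$H_0+u\widehat V$.

When $C$ is a step covariance of level $N$, we identify the variables
$\psi_i(\tau)$ within each interval of $\cD_N$. The exterior algebra is then
finite-dimensional and $Z_u(C)$ is a polynomial. Operators on step functions of
level $N$ will be extended by zero to their orthogonal complement. For an
antisymmetric one, put $q_K=\frac12(\psi,K\psi)$. The standard rules of Gaussian
integration, see e.g.\ \cite{FKT}, give for $\|C\|[K]\le1/2$ and any element $O$
\begin{equation}
\label{gauss}
\omega_C(e^{-q_K})^2=\det(1+CK)\ne0,\qquad
\omega_C(Oe^{-q_K})=\omega_C(e^{-q_K})\,\omega_{C_K}(O).
\end{equation}
For a step function $f$, let $\delta_f$ be the odd derivation with
$\delta_f\psi(x)=f(x)$. Integration by parts reads
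$\omega_C(\psi(x)O)=\omega_C(\delta_{C(x,\cdot)}O)$. Suppose that $Z_1(C)\ne0$ and
write $\langle O\rangle=\omega_C(Oe^{-V})/Z_1(C)$. Two integrations by parts yield
\begin{equation}
\label{amputated}
G_1(C)=C-CAC,\qquad
(f,Ag)=\langle-\delta_f\delta_gV+\delta_fV\,\delta_gV\rangle .
\end{equation}

We return to general covariances. Let $\Sigma_n(G)$ be the sum of the
amplitudes, with propagator $G$ and the usual signs and symmetry factors, of the
one-particle irreducible two-legged diagrams with $n$ vertices and no
self-energy insertion. Let $\Phi_n(G)$ be the corresponding sum of two-particle
irreducible vacuum diagrams, normalized by
\begin{equation}
\label{gradient}
d\Phi_n(G)[\dot G]=-\tfrac12\tr\big(\Sigma_n(G)\dot G\big);
\end{equation}
for instance, $\Phi_1(G)=\omega_G(V)$. Both are homogeneous of degree $n$ in
$\lambda$, and their degrees in $G$ are $2n-1$ and $2n$. The operators
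$\Sigma_n(G)$ are antisymmetric. The first one is multiplication by a bounded
matrix function of time, and the others have bounded kernels.

We use the identities of Luttinger and Ward \cite{LW} as identities of formal
power series, see also \cite{SvL} and, for a detailed account of the
combinatorics, \cite{LL1}. With $G_u=G_u(C)$ and
$S_u=\sum_{n\ge1}u^n\Sigma_n(G_u)$, they say that
\begin{align}
\label{f1}
G_u&=C-CS_uG_u,\\
\label{f2}
-\partial_u\log Z_u(C)&=\sum_{n\ge1}nu^{n-1}\Phi_n(G_u),\\
\label{f3}
-\log Z_u(C)&=\sum_{n\ge1}u^n\Phi_n(G_u)-\sum_{k\ge2}\frac1{2k}\tr(S_uG_u)^k .
\end{align}

\begin{remark}
\label{limits}
Each amplitude is a finite sum of integrals of products of values of the
propagator. Suppose that covariances $G^{(N)}$ tend to $G$ boundedly and pointwise.
By dominated convergence, $\Sigma_n(G^{(N)})\to\Sigma_n(G)$ in the strong operator
topology and $\Phi_n(G^{(N)})\to\Phi_n(G)$. The coefficients of $Z_u(G^{(N)})$ and
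$G_u(G^{(N)})$ converge as well, the latter pointwise. Also, if $G$ is a step
covariance of level $N$, then $\Sigma_n(G)$ preserves the step functions of
that level and attains its norm on them.
\end{remark}

\section{A factorization formula and elimination of variables}

In this section the level $N$ is fixed. The estimates will not depend on $N$,
$I$ or $\beta$. We start with a statement about holomorphic functions on the open
unit polydisc $\mathbb D^{2m}$ with coordinates $\xi_1,\eta_1,\dots,\xi_m,\eta_m$.
Put
\[
\mathcal Tf=\prod_{\alpha=1}^m
\Big(1+\tfrac19\,\partial_{\xi_\alpha}\partial_{\eta_\alpha}\Big)f\,\Big|_{0}.
\]

\begin{lemma}
\label{elimination}
Let $F$ be holomorphic and without zeros on $\mathbb D^{2m}$, and suppose that every
first partial derivative of $\log F$ is bounded by $1$ in modulus. Then
$\mathcal TF\ne0$ and, for every bounded holomorphic $\phi$,
\[
|\mathcal T(F\phi)|\le|\mathcal TF|\,\sup|\phi| .
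\]
\end{lemma}

\begin{proof}
Let first $m=1$, and normalize $F(0)=1$. At the origin, $|F_\xi|,|F_\eta|\le1$,
and $F_{\xi\eta}=F_\xi F_\eta+\partial_\eta(F_\xi/F)$ has modulus at most $2$ by
Cauchy's estimate. Let $g$ be holomorphic with positive real part. Integrating
$\operatorname{Re}g$ against characters over tori shows that the Taylor
coefficients $g_\xi,g_\eta,g_{\xi\eta}$ have modulus at most
$2\operatorname{Re}g(0)$. Hence $|(Fg)_{\xi\eta}(0)|\le8|g(0)|$, and
$\mathcal T(Fg)\ne0$. If $\sup|\phi|\le1$, we may take $g=1-z\phi$ for any $|z|<1$.
Thus $\mathcal TF-z\,\mathcal T(F\phi)$ has no zero in the open unit disc, which
proves both claims.

For general $m$, let $\mathcal T_1$ be the operation on the first pair of
variables. By the case $m=1$, the function $F_1=\mathcal T_1F$ has no zeros on
$\mathbb D^{2m-2}$, and $\phi_1=\mathcal T_1(F\phi)/F_1$ is bounded by $\sup|\phi|$.
For any remaining coordinate $\zeta$, the choice $\phi=\partial_\zeta\log F$ gives
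$\phi_1=\partial_\zeta\log F_1$. So $F_1$ satisfies the hypothesis of the lemma, and
we conclude by induction applied to $F_1$ and $\phi_1$.
\end{proof}

We next bring $e^{-V}$ to a form to which the lemma applies. Let $\alpha$ run over
the tuples $(\bi,a,b,j,J)$, where $\lambda_\bi\ne0$, $a$ and $b$ are distinct
elements of $\{1,2,3,4\}$, $0\le j\le N$ and $J\in\cD_j$. Denote by $c<d$ the two
other elements of $\{1,2,3,4\}$. For $e\ne a$ put $L_e=E_j$ if $e<a$, and
$L_e=E_{j-1}$ if $e>a$. With $\rho_\bi=3|\lambda_\bi|^{1/2}$, define
\begin{align*}
P_\alpha&=\rho_\bi\,4^{-js}\,(D_j\psi_{i_a})(J)\,(L_b\psi_{i_b})(J),\\
Q_\alpha&=\sigma_\alpha\,\rho_\bi\,4^{js}\int_J(1-L_c)\psi_{i_c}\cdot(1-L_d)\psi_{i_d}\,d\tau .
\end{align*}
In the first line, both functions are constant on $J$ and we take their values
there. The numbers $\sigma_\alpha$ are given by the next proposition.

\begin{proposition}
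\label{factorization}
For suitable $\sigma_\alpha$ of modulus $1$,
\begin{equation}
\label{product}
e^{-V}=\prod_\alpha\big(1+\tfrac19P_\alpha Q_\alpha\big).
\end{equation}
If $|\xi_\alpha|,|\eta_\alpha|\le1$ for all $\alpha$, then
$\sum_\alpha(\xi_\alpha P_\alpha+\eta_\alpha Q_\alpha)=-q_K$ with
$[K]\le432\sqrt v$. For every step covariance $C'$ of level $N$,
\begin{equation}
\label{tadpole}
|\omega_{C'}(P_\alpha)|,\ |\omega_{C'}(Q_\alpha)|\le12\sqrt v\,\|C'\| .
\end{equation}
\end{proposition}

\begin{proof}
In a monomial of $V$, expand the $e$th field as $\sum_{j_e=0}^ND_{j_e}\psi_{i_e}$,
and order the four pairs $(j_e,e)$ lexicographically. Collect the terms in which
the smallest pair belongs to the field $b$ and the second smallest is $(j,a)$. The sum
over $j_b$ gives $L_b\psi_{i_b}$, and the sums over $j_c,j_d$ give
$(1-L_c)\psi_{i_c}$ and $(1-L_d)\psi_{i_d}$. Splitting the time integral over
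$J\in\cD_j$, we get $-V=\frac19\sum P_\alpha Q_\alpha$, where $\sigma_\alpha$
absorbs a sign and the phase of $\lambda_\bi$. The summands are even, so they
commute. Each $P_\alpha$ is a product of two linear elements, so $P_\alpha^2=0$. This
proves \eqref{product}.

Replace the first field in each $P_\alpha$ and $Q_\alpha$ by a step function $f$ and the
second by a step function $g$. The sum $\sum(\xi_\alpha P_\alpha+\eta_\alpha Q_\alpha)$
becomes a bilinear form $B(f,g)$, and $(f,Kg)=B(g,f)-B(f,g)$. Fix $\bi,a,b$. Apart
from the factor $\rho_\bi$, the terms $P_\alpha$ contribute to $|B(f,g)|$ at most
\[
\sum_j4^{-js}\,2^j\,\|D_jf_{i_a}\|_2\|g_{i_b}\|_2
\le\Big(\sum_{j\ge0}4^{j(1-3s)}\Big)^{1/2}\|f_{i_a}\|_+\|g_{i_b}\|_+
\le3\|f_{i_a}\|_+\|g_{i_b}\|_+ .
\]
Here we used $s>1/3$. The terms $Q_\alpha$ contribute at most
\[
\sum_j4^{js}\|(1-E_{j-1})f_{i_c}\|_2\|(1-E_{j-1})g_{i_d}\|_2
\le\frac{\|f_{i_c}\|_+\|g_{i_d}\|_+}{1-4^{-s}}\le3\|f_{i_c}\|_+\|g_{i_d}\|_+ .
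\]
Since $\sum_{\bi\ni i}\rho_\bi\le3\sqrt v$, the Cauchy--Schwarz inequality gives
\[
\sum_\bi\rho_\bi\|f_{i_a}\|_+\|g_{i_b}\|_+\le3\sqrt v\,\|f\|_+\|g\|_+,
\]
and likewise for $c,d$. There are $12$ pairs $(a,b)$, so
$[K]\le2\cdot12\cdot6\cdot3\sqrt v=432\sqrt v$.

Finally, a value of $L_e\psi$ is an integral of $\psi$ against a measure of total
variation at most $1$, and for $D_j\psi$ and $(1-L_e)\psi$ the total variation is
at most $2$. Therefore $|\omega_{C'}(P_\alpha)|\le2\rho_\bi\|C'\|$ and
$|\omega_{C'}(Q_\alpha)|\le4\rho_\bi4^{js}2^{-j}\|C'\|$. As $s<1/2$, this implies
\eqref{tadpole}.
\end{proof}

From now on, $c_0=10^{-7}$.

\begin{proposition}
\label{domination}
Let $C$ be a step covariance of level $N$ with $\|C\|\le2$, and let $v\le c_0$.
Then $Z_1(C)\ne0$ and, for every element $O$ of the exterior algebra,
\[
|\langle O\rangle|\le\sup_{\|C'\|\le4}|\omega_{C'}(O)|,
\]
where $C'$ runs over step covariances of level $N$. In particular,
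$|\langle V\rangle|\le48\beta w$.
\end{proposition}

\begin{proof}
Let $K=K(\xi,\eta)$ be as in Proposition~\ref{factorization}, and put
$F=\omega_C(e^{-q_K})$ and $\phi=\omega_{C_K}(O)$. On the unit polydisc
$[K]\le1/4$, so $\|C_K\|\le4$. By \eqref{gauss}, $F$ has no zeros there, and the
partial derivatives of $\log F$ are $\omega_{C_K}(P_\alpha)$ and
$\omega_{C_K}(Q_\alpha)$. They are bounded by $48\sqrt v<1$. By \eqref{gauss} and
\eqref{product}, $\mathcal TF=Z_1(C)$ and $\mathcal T(F\phi)=\omega_C(Oe^{-V})$.
Lemma~\ref{elimination} now gives the first two claims. The last one holds because
a Pfaffian of size $4$ has three terms.
\end{proof}

\begin{corollary}
\label{barecor}
Under the same assumptions, the operator $A$ of \eqref{amputated} satisfies
$\op A\le13v$. The operator $\bare(C):=A(1-CA)^{-1}$ is antisymmetric, and
\[
\op{\bare(C)}\le14v,\qquad G_1(C)=C_{\bare(C)} .
\]
\end{corollary}

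\begin{proof}
By Proposition~\ref{domination}, it is enough to estimate
$\omega_{C'}(-\delta_f\delta_gV+\delta_fV\delta_gV)$ for $\|C'\|\le4$ and
$\|f\|_2=\|g\|_2=1$. The first term equals $(f,Yg)$, where $Y=\Sigma_1(C')$ is
multiplication by an antisymmetric matrix with
$|Y_{ik}(\tau)|\le4\sum_{\bi\ni i,k}|\lambda_\bi|$. Its absolute row and column
sums are at most $12v$, so $\op Y\le12v$.

In the second term, the two vertices are joined by one line or by three. The
pairings with one line sum to $\pm(Yf,C'Yg)$, of modulus at most $576v^2$. For
three lines, there are $16$ choices of the differentiated positions $a,a'$ and
$6$ pairings. A product of three values of $C'$ satisfies
$|z_1z_2z_3|\le2|z_1|^2+2|z_2|^2$, so we have to estimate sums of the form
\[
\sum_{\bi,\bi'}|\lambda_\bi||\lambda_{\bi'}|\iint|f_{i_a}(\tau)|\,|g_{i'_{a'}}(\tau')|\,
|C'(i_b,\tau;i'_{b'},\tau')|^2\,d\tau\,d\tau' .
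\]
The rows and columns of $C'$ have $L^2$-norm at most $4$, so by the
Cauchy--Schwarz inequality such a sum is at most $16v^2$. Altogether
$\op A\le12v+(576+96\cdot4\cdot16)v^2\le13v$. The remaining claims follow from
$1+C\bare(C)=(1-CA)^{-1}$ and \eqref{amputated}.
\end{proof}

\section{The inverse of the Dyson map}

We now hold the full Green function fixed and solve for the bare one. Since the
estimates of the previous section hold on a whole complex ball, this can be done
holomorphically in the coupling.

\begin{theorem}
\label{bound}
For every interaction, every covariance $G$ and every $n\ge1$,
\[
\op{\Sigma_n(G)}\le14\,v\,(v/c_0)^{n-1}\|G\|^{2n-1},\qquad
|\Phi_n(G)|\le48\,\beta w\,(v/c_0)^{n-1}\|G\|^{2n}.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{limits} applied to $G^N$, we may assume that $G$ is a step
covariance, and work with operators on step functions. By homogeneity we may
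assume that $\|G\|=1$ and $v=c_0$. For $|u|\le1$ and $\|C\|\le2$, let
$\bare_u(C)$ be the operator of Corollary~\ref{barecor} for the interaction $uV$. It is
a rational function of $(u,C)$ without poles in this region. Its Taylor series in $u$ is
\begin{equation}
\label{formal}
\bare_u(C)=\sum_{n\ge1}u^n\Sigma_n\big(G_u(C)\big).
\end{equation}
Indeed, for invertible $C$ both sides equal $G_u(C)^{-1}-C^{-1}$, by
Corollary~\ref{barecor} and \eqref{f1}. The Taylor coefficients are polynomials
in $C$, and invertible antisymmetric matrices of even size are dense.

Let $S$ be antisymmetric with $\op S\le1/2$. Then $\|G_{-S}\|\le2$, where $G_{-S}$
is the covariance defined in Lemma~\ref{algebra}. Hence
\[
\Psi_u(S)=\bare_u(G_{-S})
\]
is holomorphic in $(u,S)$ and has norm at most $14c_0$. By Cauchy's estimate, its
derivative in $S$ has norm at most $56c_0$ on the ball $\op S\le1/4$. So $\Psi_u$
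is a contraction of that ball. Its fixed point $S(u)$ is a uniform limit of
iterates, hence holomorphic for $|u|<1$, and $\op{S(u)}\le14c_0$, $S(0)=0$.

Put $C(u)=G_{-S(u)}$. By Corollary~\ref{barecor},
\[
G_u\big(C(u)\big)=C(u)_{S(u)}=G .
\]
Substituting the Taylor series of $C(u)$ for $C$ in \eqref{formal} and
\eqref{f2}, we find
\[
S(u)=\sum_{n\ge1}u^n\Sigma_n(G),\qquad
\frac{\omega_{C(u)}(Ve^{-uV})}{\omega_{C(u)}(e^{-uV})}=\sum_{n\ge1}nu^{n-1}\Phi_n(G).
\]
The left-hand sides are holomorphic in the unit disc. The first is bounded by
$14c_0$, and the second by $48\beta w$ according to
Proposition~\ref{domination}. Cauchy's estimates finish the proof.
\end{proof}

\begin{remark}
The theorem concerns the sum of all diagrams of order $n$. Their number grows
factorially, and no such bound is claimed for the sum of their absolute values.
\end{remark}

\section{The Luttinger--Ward functional}
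\label{sec:LW}

Let $H=H_0+\widehat V$, where the $\lambda_\bi$ are real and
$H_0=\frac12\sum h_{ik}\gamma_i\gamma_k$ is an arbitrary quadratic Hamiltonian as
in Example~\ref{gibbs}. We allow $H_0$ to involve modes outside $I$, which then form
a bath, so impurity models are included. Denote by $C$ and $G^{\rm ex}$ the Green
functions of $H_0$ and $H$ at an arbitrary temperature $T>0$. Choose $\Delta\ge0$
such that $h$ has no eigenvalue in $(-\Delta,\Delta)$, the value $\Delta=0$ being
always allowed, and put
\[
\theta=\max(T,\Delta).
\]

We take $\beta/\max(1,\lfloor\beta\Delta\rfloor)$ as the unit of time. In this
unit $\beta$ is an integer, $1\le\theta\le2$, and either $\beta=1$ or
$\Delta\ge1$. Let $\cG$ be the set of covariances with $\|G\|\le16$. By
Proposition~\ref{causal}, $\|C\|\le8$, and $\cG$ contains all causal kernels with gap
$\Delta$. In particular, {\em for $\Delta=0$ it contains all causal kernels}. The
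inequalities in the next theorem are invariant under a change of the unit of time.

\begin{theorem}
\label{main}
Suppose that $v\le10^{-11}\theta$, and put $q=5\cdot10^{10}\,v/\theta\le1/2$.
\begin{itemize}
\item[(i)] For all $G\in\cG$,
\[
\op{\Sigma_n(G)}\le448\,v\,q^{n-1},\qquad|\Phi_n(G)|\le5\cdot10^4\,\beta w\,q^{n-1}.
\]
The sums $\Sigma=\sum\Sigma_n$ and $\Phi=\sum\Phi_n$ are holomorphic in a
neighborhood of $\cG$ and may be differentiated term by term, so that $\Phi$ is a
potential for $\Sigma$ in the sense of \eqref{gradient}.
\item[(ii)] The exact Green function belongs to $\cG$ and is the only solution of
the Dyson equation \eqref{dyson} in $\cG$.
\item[(iii)] The Luttinger--Ward formula holds: for $G=G^{\rm ex}$,
\[
-\log\frac{\tr e^{-\beta H}}{\tr e^{-\beta H_0}}
=\Phi(G)+\tfrac12\tr\big[\log\big(1-\Sigma(G)G\big)+\Sigma(G)G\big].
\]
\item[(iv)] For each $m\ge1$, equation \eqref{dyson} with $\Sigma$ replaced by
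$\Sigma_{\le m}=\Sigma_1+\dots+\Sigma_m$ has exactly one solution $G^{[m]}$ in $\cG$.
It is the limit of the iteration $G\mapsto C_{\Sigma_{\le m}(G)}$ from any
starting point in $\cG$, and
\[
\sup_{x,y}\big|G^{[m]}(x,y)-G^{\rm ex}(x,y)\big|\le q^{m+1}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $\theta\le2$, we have $32^2v/c_0\le q$. Theorem~\ref{bound} therefore gives
the estimates in (i) on the larger ball $\|G\|\le32$. This proves (i).

On that ball $\op{\Sigma_{\le m}(G)}\le896v$ for $1\le m\le\infty$, where
$\Sigma_{\le\infty}=\Sigma$. By Cauchy's estimate, $\Sigma_{\le m}$ is Lipschitz on
$\cG$ with constant $56v$. By \eqref{resolvent}, the map
$G\mapsto C_{\Sigma_{\le m}(G)}$ sends $\cG$ to itself and has Lipschitz constant
at most $256\cdot56v<1/2$. By Lemma~\ref{algebra}, its fixed point $G^{[m]}$ is the only
solution in $\cG$ of the corresponding Dyson equation. Comparing the fixed points
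of two contractions, we get
\[
\|G^{[m]}-G^{[\infty]}\|\le2\cdot256\sum_{n>m}448\,v\,q^{n-1}
\le512\cdot896\,v\,q^m\le q^{m+1}.
\]
It remains to prove that $G^{[\infty]}=G^{\rm ex}$, and to prove (iii).

Consider the step covariances $C^N$, of norm at most $8$. By homogeneity,
$Z_u(C^N)=Z_{16u}(C^N/4)$ and $G_u(C^N)=4G_{16u}(C^N/4)$. Since $24v\le c_0$,
Proposition~\ref{domination} and Corollary~\ref{barecor} apply for $|u|<3/2$. They
show that on this disc $\log Z_u(C^N)$ and $G_u(C^N)$ are holomorphic, with
\[
|\partial_u\log Z_u(C^N)|\le16\cdot48\,\beta w,\qquad\|G_u(C^N)\|\le16 .
\]
By (i), the series in \eqref{f1} and \eqref{f3} for the covariance $C^N$ converge
uniformly on the disc. These formal identities are thus identities of
holomorphic functions, and they hold at $u=1$. With $G^{(N)}=G_1(C^N)$ and
$S^{(N)}=\Sigma(G^{(N)})$, this means that
\begin{align}
\label{step1}
G^{(N)}&=C^N-C^NS^{(N)}G^{(N)},\\
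\label{step2}
-\log Z_1(C^N)&=\Phi(G^{(N)})-\sum_{k\ge2}\frac1{2k}\tr\big(S^{(N)}G^{(N)}\big)^k .
\end{align}

Let $N\to\infty$. By Remark~\ref{limits} and the uniform bounds above, the
functions $\log Z_u(C^N)$ and $G_u(C^N)(x,y)$ converge for $|u|<3/2$ to
holomorphic functions with Taylor series $\log Z_u(C)$ and $G_u(C)(x,y)$. The
partition function of $H_0+u\widehat V$, and its product with the Green function,
are entire in $u$. By the identity theorem, $\log Z_1(C^N)$ tends to the
logarithm in (iii), and $G^{(N)}\to G^{\rm ex}$ boundedly and pointwise. Hence
$\|G^{\rm ex}\|\le16$, and since $G^{\rm ex}$ is causal, it belongs to $\cG$.

By Remark~\ref{limits} and (i), $\Phi(G^{(N)})\to\Phi(G^{\rm ex})$ and
$S^{(N)}\to\Sigma(G^{\rm ex})$ strongly. The rows and columns of $C^N$ and
$G^{(N)}$ converge in $L^2$, so \eqref{step1} becomes \eqref{dyson} for $G^{\rm ex}$.
This proves (ii) and (iv). Finally, $G^{(N)}\to G^{\rm ex}$ in the Hilbert--Schmidt
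norm, so $S^{(N)}G^{(N)}\to\Sigma(G^{\rm ex})G^{\rm ex}$ in that norm. The operator
norms of these products are less than $1/2$. We may thus pass to the limit in
\eqref{step2}, which gives (iii).
\end{proof}

The multivaluedness of $\Phi$ found in \cite{KFG} comes from different bare
propagators having the same Green function. In our range this cannot happen
for physical ones.

\begin{corollary}
Fix an interaction and a temperature with $v\le10^{-11}T$. If two quadratic
Hamiltonians, with arbitrary finite baths, lead to the same interacting Green function
$G$, then they have the same free Green function, namely $G_{-\Sigma(G)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(ii) with $\Delta=0$, both free Green functions satisfy
$G=C_{\Sigma(G)}$. Solving for $C$ gives $C=G_{-\Sigma(G)}$.
\end{proof}

\section{The Hubbard atom}

We close by showing that the constant $10^{-11}$ cannot be replaced by an
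arbitrarily large one. Take a single site in Example~\ref{hubbard}, with $H_0=0$ and
$\beta=1$. The irreducible vertex of this model is known to diverge at
$U=2\pi/\sqrt3$, see \cite{Schafer,Thunstrom}, and such divergences have been
linked to the branching of $\Phi$ in \cite{Gunnarsson}. We repeat the short
computation and draw the consequence for the skeleton series.

\begin{proposition}
\label{atom}
Let $U=2\pi/\sqrt3$ and $G=G^{\rm ex}$. If $S(u)=\sum u^n\Sigma_n(G)$ has radius of
convergence greater than $1$ in the operator norm, then $G\ne C-CS(1)G$.
\end{proposition}

\begin{proof}
Suppose that the radius is greater than $1$ and that equality holds. We will
construct a curve of bare covariances along which the Green function stays
equal to $G$ while the coupling varies, and then show that no such curve exists.

Let $\cW$ be the Banach space of antisymmetric kernels $\delta_{ik}R(\tau-\tau')$
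with $R$ antiperiodic, normed by the sum of the moduli of the Fourier
coefficients of $R$. Pfaffians formed from $C=\frac12\delta_{ik}\sgn(\tau-\tau')$ at
distinct points have modulus at most $1$, being expectations of products of
Majorana operators. Those of size $2l$ formed from $R\in\cW$ are at most
$\|R\|_\cW^l$, by Gram's inequality. Expanding the Pfaffian of a sum, we see that
those formed from $C+R$ are at most $4^l(1+\|R\|_\cW)^l$. Hence $Z_u(C+R)$ and
$Z_u(C+R)G_u(C+R)$ are entire functions of $(u,R)\in\mathbb C\times\cW$.

The vertex and $G$ are invariant under ${\rm SO}(4)$ and under time translations.
So $S(u)$ is a scalar Fourier multiplier, odd in the frequency and bounded
locally uniformly in $u$. Put
\[
C(u)=\big(G^{-1}-S(u)\big)^{-1}=\big(\partial_\tau+S(1)-S(u)\big)^{-1}.
\]
Outside a discrete subset of the disc of convergence, which contains neither $0$
nor $1$, the difference $C(u)-C$ is holomorphic with values in $\cW$, and
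$C(1)=C$. Equation \eqref{f1} for the covariance $C(u)$ has a unique formal solution,
and the constant series $G$ solves it. So $G_u(C(u))=G$ near $u=0$. By analytic
continuation, and because $Z_1(C)>0$, the same holds near $u=1$.

Put $\kappa=U/2$, $D=\kappa^2+\pi^2$ and
$r(x)=\cosh\big(\kappa(x-\frac12)\big)/\cosh(\kappa/2)$. The Hamiltonian is
$\kappa P/2$, where $P=-4\gamma_1\gamma_2\gamma_3\gamma_4$ squares to $1$ and
anticommutes with each $\gamma_i$. Thus $\gamma_i(\tau)=e^{\kappa\tau P}\gamma_i$,
and $G(1,\tau;1,\tau')=\frac12r(\tau-\tau')$ for $\tau>\tau'$. The linear functional
\[
\Lambda(B)=\iint_{\tau>\tau'}\sin\pi(\tau-\tau')\,B(1,\tau;1,\tau')\,d\tau\,d\tau'
\]
takes the value $\pi/2D$ on $G$. This computation is valid for all $U$, so
$\partial_u\Lambda(G_u(C))\ne0$ at $u=1$. We will show that the derivative of
$R\mapsto\Lambda(G_1(C+R))$ vanishes at $R=0$. By the chain rule, this
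contradicts $G_u(C(u))=G$.

By density we may take a trigonometric polynomial $R$. Then $R=-CKC$ for a
trigonometric polynomial $K\in\cW$, and by Wick's theorem the first variation of
the Green function is minus the connected correlation of $\psi(x)\psi(y)$ with
$q_K$. By translation invariance, it is enough to show that for $0<t<1$
\[
\chi(t)=\sum_{k=1}^4\iint_{\tau>\tau'}\sin\pi(\tau-\tau')\,
\langle\mathsf T\,\gamma_1(\tau)\gamma_1(\tau')\gamma_k(t)\gamma_k(0)\rangle\,d\tau\,d\tau'
-\frac{\pi r(t)}D
\]
vanishes; the last term is the disconnected part. Let $\ell$ be the length of
the symmetric difference of $[\tau',\tau]$ and $[0,t]$. Each four-point function
above is $r(\ell)$ times its value at $U=0$. Their sum over $k$ is therefore
$\frac12r(\ell)$ if $\tau'<t<\tau$, and $r(\ell)$ otherwise. The integrals of
$\sin\pi(\tau-\tau')\,r(\ell)$ over these two regions are elementary and equal,
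respectively,
\[
\frac{2\sin\pi t}D\qquad\text{and}\qquad
\frac{\pi r(t)}D+\frac{2(\kappa^2-\pi^2)\sin\pi t}{D^2}.
\]
Hence $\chi(t)=(3\kappa^2-\pi^2)D^{-2}\sin\pi t$, which is zero for
$\kappa=\pi/\sqrt3$.
\end{proof}

\end{document}
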